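\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title{\bf\large EXISTENCE OF SKYRME SPHALERONS\\ WITH MASSLESS AND MASSIVE PIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Variational methods are used to prove that an axial charge $n$ Skyrmion and its antiSkyrmion form an unstable static weak solution of the Skyrme model. This holds for every $n\ge2$, and also for $n=1$ whenever the pion mass is positive. The energy is strictly below that of the separated constituents. The main step is a nodal domain theorem for the axial Skyrmion. It implies that the dipole moment does not vanish, and that with massive pions the Yukawa tail does not vanish along the symmetry axis. No regularity or decay of the fields is assumed beyond finite energy and the vacuum condition.
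\end{abstract}

\section{Introduction}

A field theory whose configuration space contains non-contractible loops may be expected to have saddle point solutions, known as sphalerons. Taubes \cite{Tau} turned this expectation into a theorem for the monopole-antimonopole pair, and Manton and Klinkhamer \cite{KM} carried the idea over to the electroweak theory. The first attempts in the Skyrme model \cite{BGS,ILP} met an obstacle, since with massless pions a Skyrmion and an antiSkyrmion in the relevant orientation fail to attract. Krusch and Sutcliffe \cite{KS} argued that the obstacle disappears for axial constituents of charge $\pm n$ with $n>1$, and they computed solutions for $2\le n\le6$. Shnir and Tchrakian \cite{ST} constructed longer chains, and found that a pion mass also allows $n=1$.

The published evidence for these solutions is numerical. The rigorous work of Esteban \cite{Est} concerns minima of non-zero charge. The Hopf solitons of Lin and Yang \cite{LY} give solutions of charge zero, but with identically vanishing baryon density. Manton, Schroers and Singer \cite{MSS} proved that a Skyrmion has some non-zero multipole, under hypotheses of regularity and decay. However, the sign of the force in the present problem depends on which multipole this is, and on which pion field carries it.

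In this paper we prove that a Skyrmion-antiSkyrmion sphaleron exists for every winding number $n\ge1$ and pion mass $\mu\ge0$, except possibly when $n=1$ and $\mu=0$. This is the one case in which the numerical searches find no solution. We also prove the binding inequality $E<2E_n$ observed in ref.~\cite{KS}, where $E_n$ is the energy of the axial charge $n$ Skyrmion, and the existence of a negative mode.

The non-vanishing of the dipole moment was supported in ref.~\cite{KS} by two approximate calculations. Here it is deduced from the fact that the pion field $\pi_3$ has exactly two nodal domains. The argument is modelled on Courant's nodal theorem and on Cheng's use of it to bound orders of vanishing \cite{Ch}. Three analytic estimates are left to the appendix.

\section{Topology and Pion Exchange}

We first explain why a solution is expected. The later proofs do not depend on this section.

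Write the Skyrme field as a unit vector $\Phi=(\sigma,\pi_1,\pi_2,\pi_3)$ and let $(\rho,\theta,z)$ be cylindrical coordinates. The field is axially symmetric with winding $n$ if $\sigma$, $\pi_3$ and $e^{-in\theta}(\pi_1+i\pi_2)$ are independent of $\theta$. These quantities map the compactified half-plane to $S^3$, and its boundary to the circle $\pi_1=\pi_2=0$. Loops of continuous axial fields based at the vacuum are therefore classified by
\begin{equation}
\pi_3(S^3,S^1)=\pi_3(S^3)=\Z ,
\end{equation}
the invariant being the number of times that $S^3$ is covered.

In the loop of ref.~\cite{KS} a pair is created, the Skyrmion is turned through $2\pi/n$, and the pair is annihilated. In the first and last stages $e^{-in\theta}(\pi_1+i\pi_2)$ can be kept real, so the image lies in a two-sphere. In the middle stage the hemisphere covered by the Skyrmion turns once about its boundary and sweeps out $S^3$ once. The loop is thus non-contractible among axial fields for all $n$, which confirms a suggestion made in ref.~\cite{KS} for even $n$.

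The midpoint of the loop is invariant under
\begin{equation}\label{mirror}
z\mapsto-z,\qquad(\sigma,\pi_1,\pi_2,\pi_3)\mapsto(\sigma,-\pi_1,-\pi_2,\pi_3).
\end{equation}
We shall minimize the energy with this symmetry imposed, in the spirit of the construction of unstable Yang-Mills fields in ref.~\cite{SS}. Note that (\ref{mirror}) differs from the reflections for which Gibbons, Warnick and Wong \cite{GWW} exclude an equilibrium.

The danger is that the Skyrmion drifts away from the mirror $z=0$. The field $\pi_3$ obeys a Neumann condition there and attracts it, while $\pi_1$ and $\pi_2$ obey Dirichlet conditions and repel it. For $\mu=0$ and $n\ge2$ the latter two fields have no dipole, so a dipole in $\pi_3$ will dominate. For $n=1$ the familiar one-pion exchange energy at separation $s$ is proportional to
\begin{equation}
-\Delta\frac{e^{-\mu s}}{s}=-\mu^2\,\frac{e^{-\mu s}}{s},
\end{equation}
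which is negative as soon as $\mu>0$. In either case we need a lower bound for the tail of $\pi_3$, valid for an energy minimizer whose shape is not known.

\section{Axial Minimizers}

With $g_{ij}=\partial_i\Phi\cdot\partial_j\Phi$ the static energy is
\begin{equation}
E=\frac1{12\pi^2}\int e\,d^3x,\qquad
e=\tr g+\tfrac12\big((\tr g)^2-\tr g^2\big)+2\mu^2(1-\sigma).
\end{equation}
We use the ansatz of ref.~\cite{KS},
\begin{equation}\label{ansatz}
\sigma=\psi_3,\qquad \pi_1+i\pi_2=\psi_1e^{in\theta},\qquad \pi_3=\psi_2,
\end{equation}
where $\psi(\rho,z)\in S^2$. Put $J=\psi\cdot\partial_\rho\psi\times\partial_z\psi$ and $\psi_\infty=(0,0,1)$. Then
\begin{equation}
e=\kappa|\nabla\psi|^2+J^2+V,\qquad
\kappa=1+\frac{n^2\psi_1^2}{\rho^2},\qquad
V=\frac{n^2\psi_1^2}{\rho^2}+\mu^2|\psi-\psi_\infty|^2 .
\end{equation}

Let $\Omega$ be the half-plane $H=\{\rho>0\}$ or the quadrant $Q=\{\rho>0,\ z>0\}$. Let $\cC(\Omega)$ consist of the maps $\psi\in H^1_{\rm loc}(\Omega;S^2)$ with $\psi-\psi_\infty\in L^6(\rho\,d\rho\,dz)$ and finite energy $\frac1{6\pi}\int_\Omega e\rho\,d\rho\,dz$. For $\Omega=Q$ we also require $\psi_1=0$ on $z=0$, and extend the field to $H$ by (\ref{mirror}) when convenient. The axis has zero capacity, so $\Phi\in H^1_{\rm loc}(\R^3)$.

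With a suitable orientation of $S^3$, the baryon number in the region swept out by $\Omega$ is $nd$, where
\begin{equation}\label{degree}
d=\frac1\pi\int_\Omega\psi_1J\,d\rho\,dz,\qquad 6n|\psi_1J|\le\rho e .
\end{equation}
Let $I_\Omega$ be the infimum of the energy over fields in $\cC(\Omega)$ with $d\ne0$, and let $E_n$ be the infimum over fields in $\cC(H)$ with $d=1$.

\begin{theorem}
Let $n\ge1$ and $\mu\ge0$.

{\rm(a)} $I_H$ is attained by a field with $d=1$, so that $I_H=E_n$.

{\rm(b)} If $n\ge2$ or $\mu>0$, then $I_Q$ is attained by a field with $d=1$. Its mirror extension is a weak solution of the static Skyrme equation on $\R^3$, continuous off the axis and smooth outside a ball. It has baryon number $n$ in $z>0$ and $-n$ in $z<0$, its energy satisfies
\[
2n\le E<2E_n,
\]
and the second variation of the energy is negative in some direction.
\end{theorem}

Below, $c$ and $C$ are small and large positive constants, which may depend on $n$, $\mu$ and the minimizer under study. Replacing $\psi_1$ by $|\psi_1|$ changes neither $e$ nor $\psi_1J$, so we take $\psi_1\ge0$ in $\Omega$. Reversing $\psi_2$ reverses $d$.

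\subsection*{The degree}

Let $F$ be a continuous function on $S^2$ supported in a cap $\psi_1>t>0$. Where $\psi_1>t$ we have
\begin{equation}\label{cap}
\rho e\ge(\rho+t^2/\rho)|\nabla\psi|^2+t^2/\rho .
\end{equation}
Compose $\psi$ with a Lipschitz map of $S^2$ which collapses the complement of the cap to a point and takes the cap diffeomorphically to the rest. By (\ref{cap}) the composite has finite unweighted Dirichlet integral and constant trace on $\partial\Omega$, so it extends by a constant to the plane. Such a map has an integer degree $p$, given by the usual integral formula and equal to the Brouwer degree when the map is continuous \cite{BN}. Hence
\begin{equation}\label{F}
\int_\Omega F(\psi)J\,d\rho\,dz=p\int_{S^2}F .
\end{equation}
This shows that $p$ is independent of $t$. Letting $F$ increase to $\max(\psi_1,0)$ gives $d=p\in\Z$.

From now on we fix an $F$ of integral one, even in $\psi_2$ and supported in $\{\psi_1>\frac12,\ \psi_2\ne0\}$. By the same argument, $\int F(\psi)J$ is an integer over any part of $\Omega$ cut off by lines on which $\psi_1\le\frac12$.

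\subsection*{Compactness}

The following is a form of the concentration-compactness argument used in ref.~\cite{Est}.

\begin{lemma}\label{compact}
$I_H$ is attained. If $I_Q<I_H$ then $I_Q$ is attained.
\end{lemma}

\begin{proof}
Call a horizontal line clear if $\psi_1\le\frac12$ on it. In $Q$ the mirror is clear. On almost every horizontal line
\[
\sup\psi_1^2\le2\int\psi_1|\partial_\rho\psi_1|\,d\rho\le\int e\rho\,d\rho .
\]
Divide $\Omega$ into horizontal strips of unit height, and call a strip light if its energy is below $\epsilon_0$ and heavy otherwise. For small $\epsilon_0$ each light strip contains a clear line. Moreover, the integer $\int F(\psi)J$ between clear lines in the same or adjacent light strips is zero, by (\ref{degree}).

Along a minimizing sequence the number of heavy strips is bounded. After passing to a subsequence, they form finitely many groups of bounded diameter whose mutual distances diverge. The degree is the sum of the integers carried by the groups, so we may assume that one group carries a fixed integer $d_0\ne0$. If $\Omega=Q$ and this group stays at bounded distance from the mirror, leave it in place. Otherwise translate it to $z=0$.

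A subsequence converges weakly in $H^1_{\rm loc}$ and almost everywhere. The minors $\partial_\rho\psi\times\partial_z\psi$ converge as distributions, hence weakly in $L^2_{\rm loc}$, and so does $J$. The energy is therefore lower semicontinuous, and the Sobolev inequality preserves the $L^6$ condition. The limit has energy at most $I_\Omega$. It belongs to $\cC(Q)$ in the first case and to $\cC(H)$ in the second.

For large $T$, choose clear lines with $T\le\pm z\le T+1$, using the mirror as the lower line in the first case. Far along the sequence, the integral of $F(\psi)J$ between them is $d_0$. By (\ref{cap}) the regions $\rho<\epsilon$ and $\rho>1/\epsilon$ contribute $O(\epsilon)$ uniformly, so this identity passes to the limit. Letting $T\to\infty$ shows that the limit has degree $d_0$. Finally, if $\Omega=Q$ the second case would give $I_H\le I_Q$.
\end{proof}

\subsection*{The field equation}

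Let $\Phi$ come from a minimizer of either problem. Call a bounded, compactly supported function $\phi\in H^1$ admissible if $\nabla\phi=b_0+\sum_ab_a\nabla\Phi_a$, with a bounded vector $b_0$ and bounded scalars $b_a$.

If $\xi$ has admissible components, the energy density of $(\Phi+t\xi)/|\Phi+t\xi|$ and its $t$-derivatives are bounded by $C(1+e)$ for small $t$. The ansatz (\ref{ansatz}) is the fixed point set of the compact group generated by the axial rotations and by $(x_2,\pi_2)\mapsto(-x_2,-\pi_2)$. For $\Omega=Q$ we add (\ref{mirror}) to this group. If $\xi$ is invariant then $d$ is continuous in $t$, hence constant, and the first variation vanishes. Averaging over the group \cite{Pal} shows that it vanishes for every $\xi$. Thus the full Skyrme equation
\begin{equation}\label{EL}
-\dv(A\nabla\Phi)=\lambda\Phi+\mu^2(1,0,0,0),\qquad
A=(1+\tr g)1-g,\quad\lambda=\tr(Ag)-\mu^2\sigma
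\end{equation}
holds against all admissible test functions, and in particular against smooth ones. Note that $A\ge1$, and that $A$ and $\lambda$ are locally integrable.

We shall twice use the following maximum principle, whose proof follows ref.~\cite{BP}.

\begin{lemma}\label{positive}
Let $v\ge0$ be locally admissible on $H$ and let $\Lambda\in L^1_{\rm loc}(H)$. Suppose that $\int(A\nabla v\cdot\nabla\phi-\Lambda v\phi)\rho\,d\rho\,dz=0$ for all admissible $\phi(\rho,z)$ supported in $H$. Then $v=0$ almost everywhere or $v>0$ almost everywhere.
\end{lemma}

\begin{proof}
Take $\phi=\eta^2/(v+\epsilon)$ with $\eta$ smooth. The Cauchy-Schwarz inequality gives
\[
\int\eta^2|\nabla\log(v+\epsilon)|^2\rho\le\int\big(4A\nabla\eta\cdot\nabla\eta+2|\Lambda|\eta^2\big)\rho .
\]
If both $\{v=0\}$ and $\{v>0\}$ had positive measure, this would contradict the Poincar\'e inequality as $\epsilon\to0$.
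\end{proof}

The regularity that we need is proved in appendix A.

\begin{lemma}\label{regular}
A minimizer of either problem is continuous on $H$. Outside a ball $\Phi$ is smooth, and $\Phi-(1,0,0,0)$ tends to zero at infinity with all its derivatives.
\end{lemma}

\section{Nodal Domains and Asymptotic Fields}

We first express $d$ as a winding number. On almost every vertical line
\[
\sup\psi_1^3\le\tfrac32\int\psi_1^2(1+|\nabla\psi|^2)\,dz\le\tfrac32\rho^2\int e\,dz,
\]
and the right side is integrable against $d\rho/\rho$. So there are lines $\rho=\rho_j\to0$ on which $\psi_1<\frac12$. Let $\Omega_j$ be the closed topological disc formed by $\overline\Omega\cap\{\rho\ge\rho_j\}$ and the point at infinity. A minimizer is continuous on $\Omega_j$, and $\psi_3+i\psi_2$ vanishes only where $\psi_1=1$. Hence the winding number of $\psi_3+i\psi_2$ along $\partial\Omega_j$ is, up to a fixed sign, the integer $\int_{\Omega_j}F(\psi)J$. For large $j$ this integer is $d$.

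\begin{lemma}\label{nodal}
For a minimizer of either problem, the sets $D_\pm=\{\pm\psi_2>0\}\cap\Omega$ are non-empty and connected, and $d=\pm1$.
\end{lemma}

\begin{proof}
Put $\deg D=2\int_DF(\psi)J$. Applying (\ref{F}) to the two halves of $F$ gives $\deg D_+=\deg D_-=d$, so both sets are non-empty.

Let $D$ be a component of one of them. Reversing the sign of $\psi_2$ on $D$ leaves $e$, $A$ and $\lambda$ unchanged, and changes the degree to $d-\deg D$. If this is non-zero then the new field is also a minimizer. Subtracting the two equations (\ref{EL}) shows that the function equal to $|\psi_2|$ on $D$ (and on its mirror image, if $\Omega=Q$) and zero elsewhere satisfies the hypothesis of Lemma~\ref{positive}. This is impossible, as it is positive on one open set and zero on another. Hence every component has $\deg D=d$, and each of $D_\pm$ has just one component.

Now consider $\partial\Omega_j$. A passage is a maximal arc on which $\psi_2\ne0$ and at whose ends $\psi_3$ has opposite signs. There are finitely many, by continuity. Label a passage $+1$ or $-1$ according to the sign of $\psi_3$ at its start, so that the labels alternate around the boundary. Each passage lies in one component $D$ of $\{\psi_2\ne0\}\cap\Omega_j$. The sum of the labels in $D$ is the winding number of the field obtained by making $\psi_2$ positive on $D$ and non-positive elsewhere. This sum is therefore $\pm\deg D$.

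Disjoint paths in a disc cannot join interlacing pairs of boundary points, so the components give a non-crossing partition of the passages. Such a partition has a block of consecutive passages. Its sum is $\pm1$ if its size is odd. If its size is even the sum is zero, and we may delete the block and repeat. Thus either all components have $\deg D=0$, or one has $\deg D=\pm1$.

As $j\to\infty$, two of the components increase to $D_+$ and $D_-$, and the integral of $|F(\psi)J|$ over the others tends to zero. For large $j$ the integers $\deg D$ are therefore $d,d,0,0,\dots$, and so $d=\pm1$.
\end{proof}

Lemmas~\ref{compact} and \ref{nodal} prove part (a) of the theorem. For the rest of this section $\psi$ is a minimizer on $H$, and $(r,\vartheta)$ are the radius and polar angle.

\begin{lemma}\label{three}
There cannot be three disjoint curves $\vartheta=\vartheta_i(r)$, defined for large $r$ and staying at a positive distance from the axis, along which $\psi_2$ has strict signs that alternate in order of increasing $\vartheta$.
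\end{lemma}

\begin{proof}
Suppose the signs are $+,-,+$. Joining the outer curves within $D_+$ gives a simple curve in $D_+$ with both ends at infinity. It separates the far part of the middle curve from a strip $0<\rho<c$. Since $D_-$ is connected, $\psi_2\ge0$ in this strip. The winding number along $\rho=\rho_j$ then vanishes, contrary to $d\ne0$. The signs $-,+,-$ are treated in the same way.
\end{proof}

To use this we need the form of the field at infinity. Outside a ball set $y_a=\pi_a/\sigma$. Equation (\ref{EL}) gives $\dv\big(A(\sigma\nabla\pi_a-\pi_a\nabla\sigma)\big)=\mu^2\pi_a$ on $\R^3$. Thus each $y_a$ satisfies the same linear equation
\begin{equation}\label{y}
\dv(M\nabla y_a)=\mu^2\sigma y_a,\qquad M=\sigma^2A=1+O(|y|^2+|Dy|^2).
\end{equation}

Suppose that $\mu=0$. The Green's function of a uniformly elliptic operator in divergence form on $\R^3$ is comparable to $1/r$ \cite{LSW}, so the maximum principle gives $y=O(1/r)$. Schauder estimates, first on unit balls and then on balls of radius $r/2$, give $M-1=O(r^{-2})$ and $DM=O(r^{-3})$. They also show that $y_a=O(r^{-k})$ implies $Dy_a=O(r^{-k-1})$ and $D^2y_a=O(r^{-k-2})$. In that case $\Delta y_a=O(r^{-k-4})$, and therefore
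\begin{equation}\label{multipole}
y_a=Y_{k-1}\,r^{-k}+O(r^{-k-1}).
\end{equation}
Here $Y_{k-1}$ is a spherical harmonic of degree $k-1$, possibly zero, and the expansion may be differentiated once. There is no monopole term, since the current above is conserved throughout $\R^3$ (compare ref.~\cite{Man}). The factor $e^{in\theta}$ excludes harmonics of degree below $n$ from $y_\perp=(y_1,y_2)$. Hence
\begin{equation}\label{upper0}
|y|+r|Dy|\le Cr^{-2},\qquad|y_\perp|+r|Dy_\perp|\le Cr^{-n-1}\qquad(\mu=0).
\end{equation}

Suppose instead that $\mu>0$. Then $e^{-3\mu r/4}$ is a supersolution of (\ref{y}) for large $r$, so $y$ and its derivatives are $O(e^{-3\mu r/4})$. After $y$ is cut off inside a ball, the source $S=(\mu^2-\Delta)y$ and its derivatives are $O(e^{-9\mu r/4})$. Expanding the Yukawa kernel in the convolution with $S$ gives an asymptotic series
\begin{equation}\label{yukawa}
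y(r\omega)\sim e^{-\mu r}\sum_{j\ge0}f_j(\omega)\,r^{-1-j},\qquad
f_0(\omega)=\frac1{4\pi}\int e^{\mu\omega\cdot x}S(x)\,d^3x,
\end{equation}
which is uniform in $\omega\in S^2$ and may be differentiated. The amplitude $f_0$ is real analytic, and substitution in the equation gives
\begin{equation}\label{recursion}
2\mu(j+1)f_{j+1}=-\big(\Delta_{S^2}+j(j+1)\big)f_j .
\end{equation}
By axial symmetry the first two components of $f_0$ vanish at the poles, so
\begin{equation}\label{upper1}
|y|+|Dy|\le C\frac{e^{-\mu r}}r,\qquad
|y_\perp|+|Dy_\perp|\le C\frac{(1+\rho)e^{-\mu r}}{r^2}\qquad(\mu>0).
\end{equation}

These expansions are useful only if that of $y_3$ is not identically zero. This is ensured by the next lemma, which is proved in appendices B and C.

\begin{lemma}\label{lower}
For large $r$, $\int_{|x|=r}y_3^2\ge c\,r^{-C}e^{-2\mu r}$.
\end{lemma}

We can now determine the tail of the axial Skyrmion.

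\begin{lemma}\label{tail}
If $\mu=0$ then $y_3=a\cos\vartheta/r^2+O(r^{-3})$ with $a\ne0$. If $\mu>0$ then the third component of $f_0$ is non-zero at one of the poles at least.
\end{lemma}

\begin{proof}
Let $\mu=0$. By Lemma~\ref{lower} and (\ref{multipole}), $y_3$ has a leading term $aP_\ell(\cos\vartheta)r^{-\ell-1}$ with $a\ne0$ and $\ell\ge1$. The Legendre polynomial changes sign $\ell$ times, so Lemma~\ref{three}, applied to rays, gives $\ell=1$.

Let $\mu>0$ and write $f$ for the third component of $f_0$. By Lemma~\ref{lower} and (\ref{recursion}), $f$ is not identically zero. If it vanishes at $\vartheta=0$, analyticity gives $f=a\vartheta^{2k}+O(\vartheta^{2k+2})$ with $a\ne0$ and $k\ge1$. Along the curve $\vartheta=\xi/\sqrt r$, equations (\ref{yukawa}) and (\ref{recursion}) give
\[
r^{k+1}e^{\mu r}y_3\ \longrightarrow\
a\sum_{j=0}^k\frac1{j!}\Big(-\frac{\Delta_\xi}{2\mu}\Big)^j\xi^{2k}
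=a\,k!\Big(-\frac2\mu\Big)^kL_k\Big(\frac{\mu\xi^2}2\Big),
\]
where $\Delta_\xi=\partial_\xi^2+\xi^{-1}\partial_\xi$. The Laguerre polynomial $L_k$ has $k$ simple positive zeros, so $y_3$ has opposite signs along two such curves. If $f$ also vanished at $\vartheta=\pi$ there would be a second pair there. Three of these four curves would have alternating signs, contradicting Lemma~\ref{three}.
\end{proof}

\section{Sphaleron Solutions}

We now prove part (b) of the theorem, so assume that $n\ge2$ or $\mu>0$.

\subsection*{Binding}

Take a minimizer on $H$. If $\mu>0$, reflect it in $z$ if necessary so that the non-zero amplitude of Lemma~\ref{tail} is at $\vartheta=\pi$. Place a mirror at $z=-L$, with $L$ large, and discard the field below it. Above it keep $y_3$, and multiply $y_\perp$ by $(z+L)/w$ in the layer $-L<z<-L+w$. Here $w=L/2$ if $\mu=0$, and $w=1$ if $\mu>0$.

After a translation this is a field in $\cC(Q)$. Its degree is unchanged for large $L$, since the degree is an integer and by (\ref{degree}) the change tends to zero. In the region affected,
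\begin{equation}\label{quad}
e=|Dy|^2+\mu^2|y|^2+O\big(|y|^2|Dy|^2+|Dy|^4+\mu^2|y|^4\big),
\end{equation}
and within the layer the quadratic terms in $y_3$ are unaltered.

Let $\mu=0$ and $n\ge2$. The dipole has energy at least $cL^{-3}$ in the discarded region. By (\ref{upper0}) the quadratic terms in $y_\perp$ contribute $O(L^{-2n-1})$ in the layer, and the remainder in (\ref{quad}) contributes $O(L^{-7})$. Hence
\begin{equation}
I_Q\le I_H-cL^{-3}+CL^{-5}.
\end{equation}

Let $\mu>0$ and $n\ge1$. In the cylinder $-L-1<z<-L$, $\rho<\sqrt L$, we have $|y_3|\ge ce^{-\mu L}/L$. The discarded energy is therefore at least $ce^{-2\mu L}/L$. On a plane in the layer $\rho\,d\rho=r\,dr$ and $\rho^2\le2r(r-|z|)$, so by (\ref{upper1}) the quadratic terms in $y_\perp$ contribute at most
\[
C\int_{|z|}^\infty e^{-2\mu r}\,\frac{1+r(r-|z|)}{r^3}\,dr\le C\,\frac{e^{-2\mu L}}{L^2}.
\]
The remainder contributes $O(e^{-4\mu L})$. Hence
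\begin{equation}
I_Q\le I_H-e^{-2\mu L}\big(cL^{-1}-CL^{-2}\big).
\end{equation}

In both cases $I_Q<I_H$. By Lemmas~\ref{compact} and \ref{nodal}, $I_Q$ is attained with $d=1$, after reversing $\psi_2$ if necessary. The mirror extension solves (\ref{EL}) and has the regularity of Lemma~\ref{regular}. Its baryon density is odd in $z$, and its energy is $2I_Q<2E_n$. The lower bound $2n$ follows from (\ref{degree}).

\subsection*{Instability}

For an admissible $\phi(\rho,z)$ supported in $H$, consider the deformation
\[
\Phi_t=\sqrt{1-t^2\phi^2}\;\Phi+t\phi\,(0,-\sin n\theta,\cos n\theta,0).
\]
In an orthonormal cylindrical frame, the only change in $g$ at order $t$ is in the mixed components, which become $tn(\psi_1\nabla\phi-\phi\nabla\psi_1)/\rho$. The coefficient of $t^2$ is $-\phi^2g+\nabla\phi\otimes\nabla\phi+(n\phi/\rho)^2\,\hat\theta\otimes\hat\theta$. The energy is therefore $E+t^2\cH(\phi)/6\pi+o(t^2)$, where
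\begin{equation}
\cH(\phi)=\int_H\Big\{A\nabla\phi\cdot\nabla\phi-\Lambda\phi^2-\frac{n^2}{\rho^2}|\psi_1\nabla\phi-\phi\nabla\psi_1|^2\Big\}\rho\,d\rho\,dz
\end{equation}
and $\Lambda=\lambda-n^2(1+|\nabla\psi|^2)/\rho^2$. By (\ref{EL}), $-\dv(A\nabla\psi_1)=\Lambda\psi_1$ off the axis.

Let $v=\max(\psi_1,0)$, which corresponds to twisting the upper half of the solution. Choose $\eta_j\in C_c^\infty(H)$, equal to one on compact sets that exhaust $H$, with $|\nabla\eta_j|\le C/\rho$. Testing the equation for $\psi_1$ with $\eta_j^2v$ gives
\[
\cH(\eta_jv)=\int v^2\Big(A-\frac{n^2v^2}{\rho^2}\Big)\nabla\eta_j\cdot\nabla\eta_j\,\rho
\ \le\ C\int_{\{\nabla\eta_j\ne0\}}\frac{\psi_1^2(1+|\nabla\psi|^2)}{\rho^2}\,\rho ,
\]
and the right side tends to zero because the energy is finite.

Suppose that $\cH\ge0$. The Cauchy-Schwarz inequality for the associated bilinear form gives $\cH(\eta_jv,\phi)\to0$ for each $\phi$. Since $\psi_1\nabla v=v\nabla\psi_1$, this says that $\int(A\nabla v\cdot\nabla\phi-\Lambda v\phi)\rho=0$. But $v$ is non-trivial and vanishes for $z<0$, which contradicts Lemma~\ref{positive}. So $\cH(\phi)<0$ for some $\phi$, and the proof of the theorem is complete.

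\section{Conclusion}

We have proved the existence, binding and instability of axial Skyrmion-antiSkyrmion sphalerons for all $n\ge2$, and for $n=1$ with any positive pion mass. The attraction between the constituents is forced by the nodal structure of the axial Skyrmion, so no knowledge of its profile is needed.

Several questions remain. We have not shown that the solutions are smooth in the core. Nor have we shown uniqueness, so their identification with the numerical solutions of refs.~\cite{KS,ST} rests on their symmetry, their charges and the binding inequality. For $n=1$ and $\mu=0$ the gain and the cost in the mirror construction are of the same order, and the argument gives no conclusion. Longer chains would require control of the higher multipoles of the pair.

\appendix
\section*{Appendix}

\section{Regularity}

Here we prove Lemma~\ref{regular}. Continuity and partial regularity for a related planar functional are due to Fusco and Hutchinson \cite{FH}, and the last step below uses the blow-up method of Evans \cite{Ev}. Write $\langle\cdot\rangle_r$ for the average over a ball $B_r(x)\subset\R^3$. Along with continuity, we first show that there is a constant $K$ such that, for large $|x|$,
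\begin{equation}\label{osc}
\osc_{B_r(x)}\Phi\le K\epsilon r\qquad\text{if}\quad r\le c,\quad\epsilon^2=\langle e\rangle_{Kr}\le c .
\end{equation}

\subsection*{A maximum principle}

Let $\omega$ be a disc of radius $R$ centred at $\rho=\rho_0$, with $m=\min(1,\rho_0)$, or a half-disc centred on the axis, with $m=1$. Assume that $R\le cm$ and that
\[
L=\int_{\partial\omega\cap H}\sqrt e\,ds\le cm .
\]
Assume also that $\int_\omega|J|$ is small for a disc, or that the energy in $\omega$ is small for a half-disc. We claim that $\psi(\omega)$ lies within a distance $2L$ of a boundary value $p$.

For a half-disc take $p$ to be the limit at an end of the semicircle. Then $p_1=0$, because $\int|\psi_1|\,ds/\rho\le L$. If $\Omega=Q$ we make all changes symmetrically, using discs that avoid the mirror or are centred on it, and in the second case we take $p$ on the mirror. In every case the boundary values lie within $L$ of $p$, and $\sqrt{V(p)}\le CL/R$.

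Let $\alpha$ be the geodesic distance from $p$ to $\psi$, and let $L\le\delta\le2L$. In $\omega$, move $\psi$ along the geodesic towards $p$ until its distance is $\min\{\alpha,\delta,2\delta(\pi-\alpha)/\pi\}$, and call the result $\tilde\psi$. This does not increase $|J|$, nor $|\psi_1|$ when $p_1=0$. The smallness assumption therefore ensures that $d$ is unchanged.

Where $\delta<\alpha\le\pi/2$, the radial part of the gradient is removed and the rest is multiplied by $\sin\delta/\sin\alpha$. On a half-disc $\tilde\kappa\le\kappa$, while on a disc
\[
\sqrt{\tilde\kappa/\kappa}\le1+\frac{n(\alpha-\delta)}\rho\le1+\frac{\alpha-\delta}{3\delta}\le\frac{\sin\alpha}{\sin\delta}.
\]
Where $\alpha>\pi/2$ we have $|\nabla\tilde\psi|\le\delta|\nabla\psi|$. Thus $\kappa|\nabla\psi|^2$ falls by at least $\frac12|\nabla(\alpha-\delta)_+|^2$. The potential $V$ rises by at most $CL(\alpha-\delta)_+/mR$, since on a half-disc only the mass term can rise. Minimality gives
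\[
\int_\omega|\nabla(\alpha-\delta)_+|^2\rho\le f\int_\omega(\alpha-\delta)_+\,\rho,\qquad f=\frac{CL}{mR}.
\]
Stampacchia's iteration over levels \cite{Sta}, on a disc or a three-dimensional ball, turns this into $\alpha\le L+CfR^2$. It uses only levels up to this bound, which is less than $2L$ when $c$ is small. This proves the claim.

Given a small disc of radius $2r$ in $H$, we can choose $R\in(r,2r)$ so that $L^2\le C\int e\,d\rho\,dz$, the integral being over the larger disc. Letting $r\to0$ proves continuity. We also obtain (\ref{osc}) when $r\le c\rho(x)$, since the variation in $\theta$ adds only $Cr\sup|\psi_1|/\rho\le C\epsilon r$. Any other ball lies in one of comparable radius centred on the axis. For such a ball it remains to find a semicircle with $L\le C\epsilon r$.

\subsection*{Energy near the axis}

Let $N_t$ be the $t$-neighbourhood of the segment of the axis of length $4r$ centred at $x$. Set
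\[
e_*=e+\psi_1^4/\rho^4,\qquad h(t)=\int_{N_t}e_*\,d^3x .
\]
Hardy's inequality $\int_0^Tu^2\rho^{-3}d\rho\le\int_0^T(u')^2\rho^{-1}d\rho$, applied to $u=\psi_1^2$, gives $h(2r)\le C\epsilon^2r^3$. We claim that $h(t)\le Cth'(t)$ for almost all $t<2r$.

Since $h$ is small, we may assume that $th'(t)$ is small. On the curve which generates $\partial N_t$,
\[
|\psi_1|^3\le\tfrac32\int\psi_1^2(1+|\nabla\psi|^2)\,ds\le Cth'(t).
\]
We can therefore write $\psi=(\sin\gamma,\cos\gamma\sin\chi,\cos\gamma\cos\chi)$ on this curve, with $\gamma$ small. For a point at distance $s<t$ from the segment, let $x'$ be the point of $\partial N_t$ on the same normal ray, and put
\[
\tilde\gamma=(s/t)\gamma(x'),\qquad\tilde\chi=\chi(x').
\]
Then $\tilde\gamma/\rho$ is constant along the ray, and the normal derivative of $\tilde\gamma$ is no larger in modulus. Tangential derivatives do not increase, except that of $\tilde\chi$ in the two end caps, which gains a factor $t/s$. The new energy density is thus at most $Ce_*(x')$ in the cylinder and $C(t/s)^2e_*(x')$ in the caps. Its integral over $N_t$ is at most $Cth'(t)$. Both energies are small, so $d$ is unchanged, and minimality and Hardy's inequality prove the claim.

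It follows that $h(t)\le C(t/r)^{2\nu}\epsilon^2r^3$ for some $\nu>0$. Hence $\int_{B_{2r}}(r/\rho)^\nu e\,d^3x\le C\epsilon^2r^3$, and on some semicircle of radius between $r$ and $2r$
\[
L^2\le\int(r/\rho)^\nu e\rho\,ds\int(\rho/r)^\nu\frac{ds}\rho\le C\epsilon^2r^2 .
\]
This proves (\ref{osc}). Together with the $L^6$ condition it shows that $\Phi$ tends to the vacuum at infinity, so (\ref{y}) holds weakly outside a ball.

\subsection*{The gradient bound}

Let $G(y)$ be the metric of $S^3$ in the coordinates $y$. For a matrix $P$ write $m^{ac}_{ij}(P)=P_i^aP_j^c-P_j^aP_i^c$ and $q(P)=|P|^2+|m(P)|^2$. Then $M\nabla y=\cA(y,Dy)$, where
\[
\cA(y,P)^a_i=\sigma^2\big(P_i^a+G_{bc}\,m_{ij}^{ac}(P)P_j^b\big).
\]
For small $y$ and $P$, and any $Z$,
\begin{align}
\big(\cA(y,P+Z)-\cA(y,P)\big)\cdot Z&\ge c\,q(Z),\label{coercive}\\
\big|\cA(y,P+Z)-\cA(y,P)-\sigma^2Z\big|&\le C\big(|P|\sqrt{q(Z)}+q(Z)\big).\label{growth}
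\end{align}
Both follow by expansion. In (\ref{coercive}), antisymmetry in $i,j$ shows that the quartic term is $\frac12\sigma^2G_{bc}m^{ac}_{ij}(Z)m^{ab}_{ij}(Z)$ and that each cubic term has a factor $m(Z)$. All terms containing $P$ are therefore $O(|P|q(Z))$.

Let $\beta>0$ be a small bound for $|y|$. Let $v=y-l$, where $l$ is affine with gradient $P$, and suppose that $\tau=|P|+s^{-1}\sup_{B_{2s}}|v|$ is small. As $\cA$ is even in $y$, $\cA(y,P)$ differs from a constant by $O(\beta s)$ on $B_{2s}$. Testing (\ref{y}) with $\eta^2v$, for a cut-off $\eta$, gives
\begin{equation}\label{cacc}
\langle q(Dv)\rangle_s\le Cs^{-2}\langle|v|^2\rangle_{2s}+C\tau\langle q(Dv)\rangle_{2s}+C\beta^2s^2 .
\end{equation}

Put $P_r=\langle Dy\rangle_r$ and $X(r)=\langle q(Dy-P_r)\rangle_r^{1/2}+\sqrt\beta\,r$. We claim that there is a $\theta_0<1/2K$ such that $X(\theta_0r)\le\frac12X(r)$ whenever $r\le c$ and $|P_r|+X(r)+\beta$ is small enough.

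Consider a sequence of balls on which this sum tends to zero. Subtract from $y$ the affine function with the same mean and gradient $P_r$, divide by $rX(r)$, and rescale to the unit ball. A subsequence converges weakly in $H^1$ and strongly in $L^2$. The limit is harmonic, by (\ref{growth}) and because $\beta r/X(r)\to0$. Correct the affine function by the first order Taylor polynomial of the limit, and apply (\ref{cacc}) with $s=\theta_0r$. By (\ref{osc}) we have $\tau\to0$. Since $q(Z+Z')\le C(q(Z)+|Z'|^2)$ for $|Z'|\le1$, we obtain $\limsup X(\theta_0r)/X(r)\le C\theta_0$, with $C$ independent of $\theta_0$. This proves the claim.

The claim can be iterated, because $|P_{\theta_0r}-P_r|\le CX(r)$. It follows that $Dy$ is bounded outside a ball and tends to zero at infinity. The difference quotients of $y$ then satisfy a linear system whose principal part is a small bounded perturbation of the Laplacian. The Calder\'on-Zygmund estimate gives $y\in W^{2,4}_{\rm loc}$, and Schauder estimates give smoothness with uniform bounds on unit balls. This proves Lemma~\ref{regular}.

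\section{Unique continuation}

Let $\psi$ be a minimizer on $H$. We show that $\psi_2$ cannot vanish identically outside a ball. It is enough to prove that the interior $Z$ of $\{\psi_2=0\}$ is relatively closed in $\{\psi_1<1\}$. For then each line $\rho=\rho_j$ that meets $Z$ lies in $Z$, and has winding number zero. The coefficients in the core are only known to be integrable, so we use a logarithmic estimate from the theory of mappings of finite distortion \cite{IS,OZ}.

Take a point of $\overline Z$ with $\psi_1<1$. On a small disc $\omega$ around it use the angles $\gamma,\chi$ of appendix A. Let $w$ be $\chi$ minus its central value, which is $0$ or $\pi$. We may assume that $|w|<1$, and $w$ vanishes on some smaller disc $\omega'$. Varying $\chi$ with $\gamma$ fixed gives
\[
-\dv(b\nabla w)+Ww=0,\qquad b=\rho\cos^2\gamma\,\big(\kappa+\nabla^\perp\gamma\otimes\nabla^\perp\gamma\big),
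\]
where the divergence is planar, $b\ge c$ is integrable, and $W=\pm\mu^2\rho\cos\gamma\,(\sin w)/w$ is bounded. This holds against all $\phi\in H^1_0(\omega)$ for which $T(\phi)=\int(b\nabla\phi\cdot\nabla\phi+W\phi^2)$ is finite. If $\omega$ is small then $T$ is coercive on $H_0^1(\omega)$, so $w$ minimizes $T$ for its boundary values.

Define $b_k$ and $T_k$ by truncating the eigenvalues of $b$ at $k$. Let $w_k$ and $h_k$ minimize $T_k$ with boundary values $w$ and $1$. Stampacchia's estimate uses only the lower bound on $b_k$, so for small $\omega$ we have $|w_k|\le2$ and $|h_k-1|\le\frac12$ for all large $k$. Lower semicontinuity and monotone convergence give $\liminf T_k(w_k)\ge T(w)$. Hence
\begin{equation}\label{approx}
T_k(w_k-w)=T_k(w)-T_k(w_k)\to0 .
\end{equation}

The ratio $X_k=w_k/h_k$ satisfies $\dv(h_k^2b_k\nabla X_k)=0$. Define $Y_k$, with mean zero on $\omega'$, by
\[
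\nabla^\perp Y_k=h_k^2b_k\nabla X_k=b_k(h_k\nabla w_k-w_k\nabla h_k),
\]
with the orientation chosen so that $u_k=X_k+iY_k$ has Jacobian $J_k\ge0$. Then $|X_k|\le4$ and $|Du_k|^2\le\Gamma J_k$, where $\Gamma=C(1+|b|)$ is integrable. By (\ref{approx}), the bound $T_k(h_k)\le T_k(1)$ and the Cauchy-Schwarz inequality, $u_k\to0$ in $L^1(\omega')$.

For $0<\delta<1$ and $|{\rm Re}\,\zeta|\le4$ put
\[
\Theta(\zeta)=\log\Big(1+\frac12\log\frac{|\zeta-10|^2+\delta^2}{|\zeta|^2+\delta^2}\Big).
\]
The inner logarithm is non-negative and superharmonic, so $\Delta\Theta\le-|\nabla\Theta|^2$. Pull back the one-form $*d\Theta$ by $u_k$ and apply Stokes' theorem with a cut-off $\eta^2$. This gives
\[
\int\eta^2|\nabla\Theta(u_k)|^2J_k\le2\int\eta|\nabla\eta|\,|\nabla\Theta(u_k)|\sqrt{\Gamma J_k}.
\]
Two applications of the Cauchy-Schwarz inequality bound $\int\eta|\nabla(\Theta\circ u_k)|$ independently of $k$ and $\delta$.

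On $\omega'$, $\Theta\circ u_k$ tends to $\Theta(0)$, which is arbitrarily large for small $\delta$. If $|w|>t>0$ on some disc, then for large $k$ we have $|u_k|>t/2$ on half of that disc, and there $\Theta\circ u_k$ is bounded independently of $\delta$. This contradicts the Poincar\'e inequality. So $w=0$ on $\omega$, as required.

\section{The lower bound at infinity}

We prove Lemma~\ref{lower} by the frequency method of Almgren and of Garofalo and Lin \cite{GL}. Put $u=y_3$, $\nu=x/r$ and $a=M\nu\cdot\nu$, and define
\[
e_u=M\nabla u\cdot\nabla u+\mu^2\sigma u^2,\qquad
h(r)=\int_{|x|=r}au^2,\qquad
T(r)=\int_{|x|>r}e_u=-\int_{|x|=r}u\,M\nabla u\cdot\nu .
\]
If $h(r)=0$ then $u$ vanishes outside a ball, so $h>0$ by appendix B. For every $\mu\ge0$, the quantities $M-1$ and $\sigma-1$ are $O(r^{-2})$ and their derivatives are $O(r^{-3})$. The divergence theorem gives
\begin{equation}\label{hprime}
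h'=-2T+\big(2/r+O(r^{-3})\big)h .
\end{equation}

The vector field $\xi=rM\nu/a$ has $\xi\cdot\nu=r$ and $D\xi=1+O(r^{-2})$. By (\ref{y}),
\[
\dv\big(e_u\xi-2(\xi\cdot\nabla u)M\nabla u\big)=\big(1+O(r^{-2})\big)e_u+2\mu^2\sigma u^2 .
\]
Integrating over $|x|>r$ gives
\[
rT'+2r\int_{|x|=r}\frac{(M\nabla u\cdot\nu)^2}a=\big(1+O(r^{-2})\big)T+2\mu^2\int_{|x|>r}\sigma u^2 .
\]
The surface integral is at least $T^2/h$. Using (\ref{hprime}), the frequency $N=rT/h$ therefore satisfies
\begin{equation}\label{freq}
N'\le Cr^{-3}N+\frac{2\mu^2}h\int_{|x|>r}\sigma u^2 .
\end{equation}

If $\mu=0$ this shows that $N$ is bounded. If $\mu>0$, minimizing along each ray gives
\[
\int_{|x|>r}\big(|\nabla u|^2+\mu^2u^2\big)\ge(\mu+1/r)\int_{|x|=r}u^2 .
\]
Then (\ref{hprime}) gives $h'/h\le-2\mu+Cr^{-2}$, so the last term of (\ref{freq}) is at most $\mu+Cr^{-2}$. In both cases Gronwall's inequality yields $N\le\mu r+C$. Returning to (\ref{hprime}) we find $h'/h\ge-2\mu-C/r$, and integration proves Lemma~\ref{lower}.

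\end{document}
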